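\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\afk}{\mathfrak{a}}
\newcommand{\dfk}{\mathfrak{d}}
\newcommand{\lfk}{\mathfrak{l}}
\newcommand{\mfk}{\mathfrak{m}}
\newcommand{\nfk}{\mathfrak{n}}
\newcommand{\pfk}{\mathfrak{p}}
\newcommand{\qfk}{\mathfrak{q}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
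\newcommand{\Spec}{\operatorname{Spec}}
\numberwithin{equation}{section}

\begin{document}

\title{On supersingular primes of Drinfeld modules over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a global function field of odd characteristic, and let $A$ be the ring of functions regular away from a fixed place. We prove that a rank $2$ Drinfeld $A$-module over a finite extension of $k$ has infinitely many supersingular places as soon as it has one of local degree one over $k$. There is no restriction on the genus of $k$ or on the class group of $A$. As an application, the analogue of Elkies's theorem holds for almost all rank $2$ Drinfeld $\FF_q[T]$-modules with integral $j$-invariant in any given separable extension of $\FF_q(T)$.
\end{abstract}

\maketitle

\section*{Introduction}

Elkies proved that an elliptic curve over a number field with a real place has infinitely many supersingular primes (cf.\ \cite{El1} and \cite{El2}). For Drinfeld modules of rank $2$ the situation is more delicate. Brown \cite{Bro} adapted Elkies's method to Drinfeld $\FF_q[T]$-modules over $\FF_q(T)$, with $q$ odd, and obtained infinitely many supersingular primes outside an exceptional class of modules. David \cite{Dav} improved his quantitative estimate. Poonen \cite{Poo} then found modules over $\FF_q(T)$ with no supersingular prime at all, so some hypothesis is necessary.

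These results leave open what happens over extensions of $\FF_q(T)$, and what happens when $\FF_q[T]$ is replaced by a general coefficient ring. Elkies's argument applies quadratic reciprocity to values of class polynomials, and so uses a coordinate on a modular curve of genus zero. The same is true of its variants in \cite{Bro}, \cite{Jao} and \cite{BG}. For a general coefficient ring, even the modular curve of level one has positive genus. In this article we give a criterion which applies to every coefficient ring in odd characteristic.\\

Let $k$ be a global function field whose constant field $\FF_q$ has odd order. Fix a place $\infty$, and let $A$ be the ring of elements of $k$ with no pole outside $\infty$. Our main result is the following.

\begin{thm}\label{thm:A}
{\rm (cf.\ Corollary~\ref{cor:main})}
Let $\phi$ be a rank $2$ Drinfeld $A$-module over a finite extension $L$ of $k$. Suppose that $\phi$ has good supersingular reduction at one place $w$ of $L$, lying above a prime $\pfk$ of $A$, such that $L_w=k_\pfk$. Then $\phi$ has supersingular reduction at infinitely many places of $L$.
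\end{thm}

For example, take $A=\FF_q[T]$ and $L=k(s)$, where $s^n=1+T$ and $n$ is prime to $q$. The module $\phi_T=T+(s-1)\tau+\tau^2$ satisfies the hypothesis at the place $s=1$.

Theorem~\ref{thm:A} comes from a dichotomy on the modular curve. Let $X$ be the quotient by $\Pic(A)$ of the coarse moduli curve of rank $2$ Drinfeld $A$-modules. For a closed point $\xi$ of $X$, let $\Sigma(\xi)$ be the set of primes of $A$ above which $\xi$ has a supersingular place of degree one (see Definition~\ref{def:Sigma}).

\begin{thm}\label{thm:B}
{\rm (cf.\ Theorem~\ref{thm:main})}
If $\xi$ has no complex multiplication, then $\Sigma(\xi)$ is either empty or infinite.
\end{thm}

Both cases occur for every $A$ (cf.\ Remark~\ref{rem:sharp}). The second is the usual one:

\begin{thm}\label{thm:C}
{\rm (cf.\ Theorem~\ref{thm:density})}
Let $A=\FF_q[T]$, let $L/k$ be finite and separable, and let $O_L$ be the integral closure of $A$ in $L$. For all $j\in O_L$ outside a set of density zero, a Drinfeld module with invariant $j$ has infinitely many supersingular places.
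\end{thm}

Theorem~\ref{thm:density} also gives a version for general $A$. We do not treat characteristic $2$. When $\Sigma(\xi)$ is empty, we do not decide whether there are infinitely many supersingular places of higher degree.\\

The use of quadratic reciprocity at CM points to produce a new supersingular prime is Elkies's idea. In place of his class polynomials we use one function $g$ on $X$, whose divisor is a Hecke translate of $\xi$ modulo $2$. Such a function exists by the Mordell--Weil theorem. We take its norm $N$ over a cycle of points with CM by $k(\sqrt D)$, and compute all the Hilbert symbols $(N,D)_v$.

A CM point contributes at $v$ only if a quaternion algebra $B_v$ attached to $v$ contains a suitable element $b$ anticommuting with $\sqrt D$. Then $B_v\cong (b^2,D)$, so the pair $(b^2,D)$ determines the place $v$. This principle of attaching each term to a single place is familiar from the work of Gross--Zagier \cite{GZ}, Dorman \cite{Dor} and Kudla \cite{Kud}. If $\Sigma(\xi)$ is finite and contains $\pfk$, an auxiliary level structure removes every contribution except two. One lies at $\infty$, close to a cusp, and is constant. The other lies at $\pfk$, and we show that it takes both signs by using canonical liftings in the sense of Gross \cite{Gro}. This contradicts the product formula.\\

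Section~\ref{sec:prelim} collects the facts on Drinfeld modules that we use. In Section~\ref{sec:local} we approximate a supersingular point of degree one by CM points, and in Section~\ref{sec:refl} we attach quaternions to local symmetries of CM points. The function $g$ and the discriminants $D$ are chosen in Section~\ref{sec:aux}. The Hilbert symbols are computed in Section~\ref{sec:symbols}, where Theorems~\ref{thm:A} and~\ref{thm:B} are proved. Section~\ref{sec:density} contains the density theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $q$ is odd. For a prime $\lfk$ of $A$ we write $k_\lfk$, $O_\lfk$ and $\FF_\lfk$ for the completion, its valuation ring and its residue field, and we put $q_\lfk=\#\FF_\lfk$. The completed maximal unramified extension of $k_\lfk$ is $\breve k_\lfk$, with valuation ring $\breve O_\lfk$. For each place $v$ we fix an embedding $\bar k\subset\bar k_v$ and put $G_v=\Aut(\bar k_v/k_v)$. The completion of $\bar k_\infty$ is $\CC_\infty$. A quadratic extension $K/k$ is \emph{imaginary} if $\infty$ does not split in it, and $O_K$ is the integral closure of $A$ in $K$.

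Drinfeld $A$-modules have rank $2$, and $\tau$ is the $q$-power map. We put $\End^0=\End\otimes_Ak$. A module $\phi$ of generic characteristic is \emph{CM} if $\End^0(\phi)\ne k$ over an algebraic closure.

For $\lfk$ different from the characteristic, the Tate module $T_\lfk\phi$ is a lattice in a two-dimensional $k_\lfk$-space $V_\lfk\phi$. Its homothety class $[T_\lfk\phi]$ is a vertex of the tree of $\GL(V_\lfk\phi)$. The neighbours of this vertex correspond to the submodules of $\phi[\lfk]$ isomorphic to $A/\lfk$.

\subsection{The modular curve}\label{sec:curve}

The references for this subsection are \cite{Dri} and \cite{Ge1}. Let $\mfk$ be an ideal with at least two prime factors. Over the complement of $V(\mfk)$ in $\Spec A$, Drinfeld modules with level $\mfk$ structure are represented by a smooth affine relative curve $M(\mfk)$.

Let $M$ be the coarse moduli scheme of level one over $A$. The group $\Pic(A)$ acts on it by $\phi\mapsto\afk*\phi=\phi/\phi[\afk]$. We put
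$$\Xcal=M/\Pic(A),\qquad X=\Xcal\otimes_Ak .$$
Then $X$ is a smooth irreducible affine curve, not necessarily geometrically connected. Let $\overline X$ be its smooth compactification; the added points are the cusps. By the Mordell--Weil theorem, $\Pic(\overline X)$ is finitely generated.

We call a quasi-isogeny \emph{central} if it is composed of isomorphisms, the canonical maps $\phi\to\afk*\phi$, and their inverses. Two modules over an algebraically closed field give the same point of $\Xcal$ exactly when they are related by a central quasi-isogeny. A quasi-isogeny prime to the characteristic is central exactly when it matches the vertices $[T_\lfk]$ for all $\lfk$.

Let $x\in X(\bar k)$ be represented by a non-CM module $\phi$. Its only self-quasi-isogenies are the elements of $k^\times$, which has two consequences.
\begin{itemize}
\item The points of $X(\bar k)$ isogenous to $x$ correspond bijectively to families of vertices, one in each tree, almost all equal to $[T_\lfk\phi]$. We write $d_\lfk(y,y')$ for the distance at $\lfk$ between two such points.
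\item The Galois covering $M(\mfk)_k\to X$ has trivial stabilizers above $x$, so it is \'etale there. Hence the Hecke correspondences are unramified at non-CM points.
\end{itemize}
We write $x/C$ for the point represented by $\phi/C$.

Over $\CC_\infty$, Drinfeld modules correspond to rank $2$ lattices $Y\subset\CC_\infty$. The exponential identifies the torsion with $kY/Y$, compatibly with $G_\infty$. Let $x_\omega\in X(\CC_\infty)$ be the point attached to $A+A\omega$. As the distance from $\omega$ to $k_\infty$ tends to infinity, $x_\omega$ tends to a fixed cusp.

\subsection{Supersingular modules and CM modules}\label{sec:facts}

A module over $\overline\FF_\lfk$ is \emph{supersingular} if it has no non-zero $\lfk$-torsion point. We use the following known results.

\begin{itemize}
\item[(F1)] (\cite{Ge2}) A module over $\overline\FF_\lfk$ is supersingular if and only if its endomorphism ring is non-commutative. This ring is then a maximal order in the quaternion algebra over $k$ ramified at $\lfk$ and $\infty$. Any two supersingular modules over $\overline\FF_\lfk$ are isogenous.

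\item[(F2)] (\cite[\S 8]{Dri}, \cite{Hay}) Let $K$ be imaginary quadratic, and let $H_K$ be the Hilbert class field of $O_K$. The coarse moduli scheme of rank one Drinfeld $O_K$-modules is $\Spec O_{H_K}$, which is finite \'etale of degree $\#\Pic(O_K)$ over $O_K$. Every module with CM by $K$ is defined over a separable extension of $k$ and has potentially good reduction everywhere. The reduction is supersingular above each prime which does not split in $K$.

\item[(F3)] (\cite[\S\S 4--5]{Dri}) Deforming a supersingular module over $\overline\FF_\lfk$, with or without given endomorphisms, is equivalent to deforming its formal $O_\lfk$-module. A formal module of height $h$ over the valuation ring of a local field has a formally smooth deformation space of relative dimension $h-1$.
\end{itemize}

For a supersingular module $\phi$, the $q_\lfk^2$-Frobenius isogeny has kernel $\phi[\lfk]$. Therefore every supersingular point of $\Xcal(\overline\FF_\lfk)$ is rational over the quadratic extension of $\FF_\lfk$.

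\begin{defn}\label{def:Sigma}
For a closed point $\xi$ of $X$, let $\Sigma(\xi)$ be the set of primes $\pfk$ for which some point of $X(k_\pfk)$ lying over $\xi$ is represented by a Drinfeld module over $\breve O_\pfk$ with supersingular reduction.
\end{defn}

If $\Sigma(\xi)$ is non-empty, the residue field of $\xi$ embeds in some $k_\pfk$, and so is separable over $k$.

\section{Supersingular points of degree one}\label{sec:local}

Fix a prime $\pfk$. Write $O=\breve O_\pfk$, and let $\sigma$ be the Frobenius automorphism of $\breve k_\pfk/k_\pfk$. In this section $\phi$ is a Drinfeld module over $O$ which represents a point of $X(k_\pfk)$ and has supersingular reduction $\bar\phi$. Put $R=\End(\bar\phi)$ and $B=\End^0(\bar\phi)$.

\subsection{The Frobenius element}

The module $\sigma\phi$ is geometrically isomorphic to $\afk*\phi$ for some $\afk$ prime to $\pfk$. Comparing leading coefficients shows that the isomorphism is a root of a unit, of order prime to $q$. So it is defined over $O$. We obtain a central quasi-isogeny $f:\sigma\phi\to\phi$ over $O$, prime to $\pfk$. Put
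$$\pi=\bar f\circ\tau^{\deg\pfk}\in B,\qquad F=k(\pi),\qquad
\Lambda=\{\lambda\in R:\lambda\pi=-\pi\lambda\}.$$
For $\lfk\neq\pfk$, the element $\pi$ acts on $V_\lfk\bar\phi=V_\lfk\phi$ as $f\circ\sigma$. In particular it fixes $[T_\lfk\phi]$.

\begin{lem}\label{lem:lattice}
$(1)$ We have $\pi^2\in k^\times$. The valuation of $\pi^2$ is $1$ at $\pfk$ and is even at every other prime of $A$.

$(2)$ The group $\Lambda$ is an invertible $O_F$-module. For every prime $\lfk$, its completion $\Lambda_\lfk$ is generated by an element whose square lies in $O_\lfk^\times$. For $\lfk\ne\pfk$, every element of $O_\lfk^\times$ is the square of such a generator.
\end{lem}

\begin{proof}
The reduced norm of $\pi$ has valuation $1$ at $\pfk$. So $F$ is an imaginary quadratic field ramified at $\pfk$, and $O_F^\times=\FF_q^\times$. For $\lfk\neq\pfk$ we have $\pi\in k_\lfk^\times R_\lfk^\times$. Hence $\pi/\bar\pi$ is a unit of $O_F$ of norm one, that is, $\pm1$. Since $\pi\notin k$, we get $\bar\pi=-\pi$, and (1) follows.

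For $\lfk\ne\pfk$, a scalar multiple of $\pi$ lies in $R_\lfk^\times$ and generates $O_{F,\lfk}$. The reduced norm is unimodular on $R_\lfk$ and on $O_{F,\lfk}$, hence on the orthogonal complement $\Lambda_\lfk$. A unimodular binary form represents every unit. If $\lambda\in\Lambda_\lfk$ and $\lambda^2$ is a unit, then $\Lambda_\lfk=R_\lfk\cap F_\lfk\lambda=O_{F,\lfk}\lambda$.

At $\pfk$, the ring $R_\pfk$ is the valuation ring of the division algebra $B\otimes k_\pfk$, and $\pi$ is a uniformizer. Multiplying a non-zero element anticommuting with $\pi$ by a power of $\pi$ gives a unit, which generates $\Lambda_\pfk$.
\end{proof}

\subsection{Approximation by CM liftings}

The deformation ring of $\bar\phi$ is a completed local ring of $M(\mfk)_O$, for $\mfk$ prime to $\pfk$. We write it as $O[[u]]$, with $\phi$ corresponding to $u=0$. A deformation $\psi$ over $O$ has a coordinate $u(\psi)\in\pfk O$. A quasi-isogeny $\iota$ of special fibres which is prime to $\pfk$ induces an isomorphism $\iota_*$ of deformation spaces.

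For such a $\psi$, the reduction map $\End(\psi\bmod\pfk^r)\to R$ is injective. Indeed, the first non-zero $\pfk$-adic term $h$ of an element of the kernel would satisfy $h\bar\phi_a=ah$ for all $a\in A$, which is impossible by degrees. For $\lambda\in R$ define
$$\nu_\psi(\lambda)=\sup\{r\ge1:\lambda\in\End(\psi\bmod\pfk^r)\}.$$
The next lemma is the analogue of a step in Gross's computation for canonical liftings \cite{Gro}.

\begin{lem}\label{lem:depth}
Suppose $\nu_\psi(\lambda)=r<\infty$, and let $\varpi\in\pfk$. Then $\nu_\psi(\varpi\lambda)\ge r+1$, with equality if $\varpi\notin\pfk^2$.
\end{lem}

\begin{proof}
Let $\tilde\lambda\in O\{\tau\}$ reduce to the lifting of $\lambda$ modulo $\pfk^r$, and put
$$\delta_a=\tilde\lambda\psi_a-\psi_a\tilde\lambda\in\pfk^rO\{\tau\},\qquad a\in A.$$
The commutator of $\psi_\varpi\tilde\lambda$ with $\psi_a$ is $\psi_\varpi\delta_a$. Since $qr\ge r+2$, it is congruent to $\varpi\delta_a$ modulo $\pfk^{r+2}$. This gives the inequality.

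Suppose that $\varpi\notin\pfk^2$ and that $\varpi\lambda$ lifts modulo $\pfk^{r+2}$. By uniqueness of liftings, the lifting has the form $\psi_\varpi\tilde\lambda+\varpi^{r+1}h$. Thus
$$\varpi\delta_a+\varpi^{r+1}(h\psi_a-ah)\equiv0\pmod{\pfk^{r+2}}.$$
After division by $\varpi$, this says that $\tilde\lambda+\varpi^rh$ commutes with every $\psi_a$ modulo $\pfk^{r+1}$. This contradicts $\nu_\psi(\lambda)=r$.
\end{proof}

Let $\Lambda^\circ$ be the set of $\lambda\in\Lambda$ with $\lambda^2\notin\pfk$. For $\lambda\in\Lambda^\circ$, the ring $O_\pfk[\lambda]$ is the unramified quadratic extension of $O_\pfk$, and the formal module of $\bar\phi$ has height one over it. By (F3), the locus in the deformation space to which $\lambda$ lifts is a section over $O$. We denote the corresponding CM module by $\psi_\lambda$. Thus
\begin{equation}\label{eq:distance}
\ord_\pfk u(\psi_\lambda)=\nu_\phi(\lambda).
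\end{equation}

\begin{prop}\label{prop:approx}
For $\lambda\in\Lambda^\circ$, the point $z_\lambda$ of $X$ represented by $\psi_\lambda$ is rational over $k_\pfk$. For every $r\ge1$ there exists $\lambda\in\Lambda^\circ$ with $\nu_\phi(\lambda)=r$.
\end{prop}

\begin{proof}
Consider the map $\Theta:\psi\mapsto\bar f_*(\sigma\psi)$ on deformations of $\bar\phi$. It fixes $\phi$, because $f$ lifts $\bar f$. So
$$u(\Theta\psi)=\theta\big(\sigma(u(\psi))\big)$$
for a power series $\theta\in uO[[u]]$ with $\theta'(0)\in O^\times$.

If $\lambda$ lifts to $\psi$, then $\bar f\sigma(\lambda)\bar f^{-1}=\pi\lambda\pi^{-1}=-\lambda$ lifts to $\Theta\psi$. Hence $\Theta\psi_\lambda=\psi_\lambda$. As $\bar f$ is central, $\sigma z_\lambda=z_\lambda$. This proves the first assertion.

Fix $\varpi\in\pfk\setminus\pfk^2$. By Lemma~\ref{lem:lattice} there is $\mu\in\Lambda$ with $\ord_\pfk\mu^2=1$. No element with this property lifts modulo $\pfk^2$, since the constant term of a lifting would be a square root of a uniformizer in $O/\pfk^2O$. Lemma~\ref{lem:depth} now gives
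\begin{equation}\label{eq:mu}
\nu_\psi(c\varpi^{r-1}\mu)=r
\end{equation}
for all $c\in A\setminus\pfk$ and every deformation $\psi$ over $O$.

Suppose we have $\lambda\in\Lambda^\circ$ with $\nu_\phi(\lambda)\ge r$; for $r=1$ any element of $\Lambda^\circ$ will do. Let $c$ run through representatives of $A/\pfk$, and put $\lambda_c=\lambda+c\varpi^{r-1}\mu\in\Lambda^\circ$. By \eqref{eq:distance} and \eqref{eq:mu}, we can write $u(\psi_{\lambda_c})=\varpi^ry_c$ with $y_c\in O$.

The $y_c$ are distinct modulo $\pfk$. Otherwise some $\lambda_c-\lambda_{c'}$ with $c\ne c'$ would lift to $\psi_{\lambda_c}$ modulo $\pfk^{r+1}$, contrary to \eqref{eq:mu}. On the other hand, invariance under $\Theta$ gives
$$y_c\equiv\theta'(0)\,y_c^{\,q_\pfk}\pmod\pfk .$$
This equation has $q_\pfk$ solutions in $\overline\FF_\pfk$, one of which is $0$. Therefore exactly one $\lambda_c$ has $\nu_\phi(\lambda_c)\ge r+1$, and the others have $\nu_\phi(\lambda_c)=r$. The result follows by induction on $r$.
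\end{proof}

\section{Reflections of CM points}\label{sec:refl}

Let $K=k(\sqrt D)$ be imaginary quadratic, and let $v$ be a place of $k$ which does not split in $K$. Let $\psi$ be a Drinfeld module over $\bar k_v$ with CM by $K$. We identify $\End^0(\psi)$ with $K$ through the action on the Lie algebra.

If $v$ is finite, take a model of $\psi$ with good reduction $\bar\psi$ and put $B_v=\End^0(\bar\psi)$. This is a quaternion division algebra. If $v=\infty$, let $Y$ be the lattice of $\psi$ and put $B_v=\End_k(kY)$. In both cases $B_v$ contains $K$ and acts faithfully on $V_\lfk\psi$ for $\lfk\ne v$.

A \emph{reflection at $v$} is an element of the Weil group of $k_v$ which is non-trivial on $K$.

\begin{lem}\label{lem:refl}
Let $\rho$ be a reflection at $v$, and let $f:\rho\psi\to\psi$ be a central quasi-isogeny. Then there is $b\in B_v^\times$ which acts as $f\circ\rho$ on $V_\lfk\psi$ for all $\lfk\neq v$. It satisfies
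$$b\sqrt D=-\sqrt D\,b,\qquad b^2\in k^\times .$$
For every prime $\lfk\ne v$, the element $b$ fixes $[T_\lfk\psi]$ and $\ord_\lfk b^2$ is even. If $b$ also fixes a neighbour of $[T_\lfk\psi]$, then $b^2$ is a square in $k_\lfk$.
\end{lem}

\begin{proof}
Suppose $v$ is finite, and that $\rho$ induces $x\mapsto x^{q_v^n}$ on the residue field. On torsion points prime to $v$, the map $\rho$ reduces to the Frobenius quasi-isogeny $\tau^{n\deg v}$. We take $b=\bar f\circ\tau^{n\deg v}$.

If $v=\infty$, the lattice of $\rho\psi$ is $\rho Y$, and $f$ is multiplication by some $c\in\CC_\infty^\times$. We take for $b$ the map $y\mapsto c\rho(y)$ on $kY$.

For $\alpha\in K$, the endomorphism $f\rho(\alpha)f^{-1}$ acts on the Lie algebra by $\bar\alpha$. Hence $b\alpha=\bar\alpha b$. So $b^2$ commutes with both $b$ and $K$, and lies in $k$.

Since $f$ is central, $b$ fixes $[T_\lfk\psi]$. Thus a scalar multiple $b'$ of $b$ lies in $\GL(T_\lfk\psi)$, and $\ord_\lfk b^2$ is even. If $b$ fixes a neighbour, then $b'$ has an eigenline modulo $\lfk$. The unit $b'^2$ is then a square modulo $\lfk$, hence a square.
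\end{proof}

\section{An auxiliary modular function}\label{sec:aux}

Let $\xi$ be a non-CM closed point of $X$. From here until Theorem~\ref{thm:main} we assume, for a contradiction, that \emph{$\Sigma(\xi)$ is finite and non-empty}.

Fix $\pfk\in\Sigma(\xi)$, together with a point $x_0\in X(k_\pfk)$ and a module $\phi_0$ over $\breve O_\pfk$ as in Definition~\ref{def:Sigma}. Let $\pi$ and $F=k(\pi)$ be attached to $\phi_0$ as in Section~\ref{sec:local}.

\subsection{The function $g$}

Let $S_0$ be the finite set consisting of $\pfk$ and of the primes $\lfk$ such that $d_\lfk(x,x')>0$ for some isogenous pair $x,x'\in\xi(\bar k)$. For a prime $\qfk$ consider the $k$-rational divisor
$$T_\qfk\xi=\sum_{x\in\xi(\bar k)}\ \sum_{C\cong A/\qfk}(x/C).$$
The group $\Pic(\overline X)/2$ is finite, and infinitely many primes split in $F$. So there are distinct primes $\qfk,\qfk'\notin S_0$, split in $F$, and a function $g\in k(X)^\times$ such that
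\begin{equation}\label{eq:div}
\operatorname{div}(g)=T_\qfk\xi-T_{\qfk'}\xi+2E
\end{equation}
for some divisor $E$ on $\overline X$. After multiplying $g$ by a square, we may assume that $E$ avoids the cusps.

Let $W$ be the support of $T_\qfk\xi+T_{\qfk'}\xi$. Choose a finite set $S$ of primes, containing $S_0\cup\Sigma(\xi)\cup\{\qfk,\qfk'\}$, such that the following hold for $\lfk\notin S$.
\begin{itemize}
\item[(S1)] Each point of $\xi(\bar k_\lfk)$ is represented by a Drinfeld module over $\breve O_\lfk$. The points of $W(\bar k_\lfk)$ have pairwise distinct reductions in $\Xcal(\overline\FF_\lfk)$.
\item[(S2)] Let $L'/k_\lfk$ be finite, and let $y\in\Xcal(O_{L'})$ satisfy $g(y)\ne0,\infty$. If the reduction of $y$ is not the reduction of a point of $W$, then $g(y)$ has even valuation in $L'$.
\end{itemize}

Condition (S1) holds for almost all $\lfk$, since $\xi$ is separable and $M(\mfk)_k\to X$ is \'etale above it. For (S2), cover $X\setminus W$ by finitely many open sets on which $E$ is principal. On each of them $g$ is a unit times the square of a rational function. This covering and these units spread out over almost all primes.

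\subsection{The level $\nfk$}

Let $\Gcal\subset k^\times/k^{\times2}$ be the group of classes with even valuation at every prime of $A$ other than $\pfk$. It is finite and contains $\pi^2$. For each $a\in\Gcal\setminus\{1,\pi^2\}$, choose a prime outside $S$ which is split in $F$ and inert in $k(\sqrt a)$. Let $\nfk$ be the product of the distinct primes so chosen. Then
\begin{equation}\label{eq:types}
\text{if $a\in\Gcal$ is a square at every prime dividing $\nfk$, then $a\in\{1,\pi^2\}$.}
\end{equation}
Define a rational function on $X$ by
$$g_\nfk(x)=\prod_{C\cong A/\nfk}g(x/C).$$
Like $g$, it has no zero or pole at a cusp.

Each prime $\lfk\mid\qfk\nfk$ splits in $F$, so $\pi$ fixes a neighbour of $[T_\lfk\phi_0]$. A choice of such neighbours defines a submodule $C_0\cong A/\qfk\nfk$ of $\phi_0$. Put
$$\phi=\phi_0/C_0,\qquad e=x_0/C_0 .$$
Since $\pi=f\circ\sigma$ fixes every vertex $[T_\lfk\phi]$ with $\lfk\ne\pfk$, the map $f$ induces a central quasi-isogeny $\sigma\phi\to\phi$. Hence $e\in X(k_\pfk)$, and Section~\ref{sec:local} applies to $\phi$ with the same $B$ and $\pi$. From now on $\Lambda$, $\psi_\lambda$ and $z_\lambda$ refer to this $\phi$.

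\begin{lem}\label{lem:parity}
There is an integer $c_\pfk$ such that
$$\ord_\pfk g_\nfk(z_\lambda)\equiv\nu_\phi(\lambda)+c_\pfk\pmod2$$
whenever $\lambda\in\Lambda^\circ$ and $\nu_\phi(\lambda)$ is sufficiently large.
\end{lem}

\begin{proof}
We first show that $g_\nfk$ has odd order at $e$. By \eqref{eq:div}, this order has the parity of the number of triples $(C,x,C')$ such that
$$e/C=x/C',\qquad C\cong A/\nfk,\quad x\in\xi(\bar k),\quad C'\cong A/\qfk\ \text{ or }\ A/\qfk' .$$
For such a triple, $d_\lfk(x_0,x)=0$ for $\lfk\nmid\qfk\qfk'\nfk$. The remaining primes lie outside $S_0$, so $x=x_0$. Comparing vertices at $\qfk$ shows that $C'$ is the $\qfk$-part of $C_0$. Comparing them at $\lfk\mid\nfk$ shows that $C$ must lead back to $[T_\lfk\phi_0]$. So there is exactly one triple.

Since $M(\mfk)_k\to X$ is \'etale above $e$, the pull-back of $g_\nfk$ to the deformation space has the form $u^nP_1(u)/P_2(u)$, where $n$ is odd, $P_i\in O[[u]]$ and $P_i(0)\ne0$. If $\ord_\pfk u$ is large, then $P_i(u)$ and $P_i(0)$ have the same valuation. Now apply \eqref{eq:distance}.
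\end{proof}

\subsection{The discriminants}

Fix a non-zero $\lambda_\infty\in\Lambda$ and put $\delta=\lambda_\infty^2$.

\begin{defn}
An element $\lambda\in\Lambda$ is \emph{admissible} if $D=\lambda^2$ has the following properties:
\begin{itemize}
\item[(i)] $\dfk=DA$ is a prime ideal which is not in $S$ and does not divide $\nfk$;
\item[(ii)] $D$ is a square at every prime of $S\setminus\{\pfk\}$;
\item[(iii)] $-D$ is a square at every prime dividing $\nfk$;
\item[(iv)] $D/\delta$ is a square in $k_\infty$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:admissible}
For every $r\ge1$ there are admissible $\lambda$ with $\nu_\phi(\lambda)=r$ and with $\deg\dfk$ arbitrarily large.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:approx}, choose $\lambda_r\in\Lambda^\circ$ with $\nu_\phi(\lambda_r)=r$. Let $S'$ consist of $S$ and the primes dividing $\nfk$. By Lemma~\ref{lem:lattice} and weak approximation, there is $\lambda^*\in k\Lambda$ which generates $\Lambda_\lfk$ for each $\lfk\in S'$, satisfies (ii)--(iv), and is congruent to $\lambda_r$ modulo $\pfk^r\Lambda_\pfk$. Write $O_F\lambda^*=\mathfrak A\Lambda$, where $\mathfrak A$ is a fractional ideal of $O_F$ prime to $S'$.

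Consider the elements $\beta\in F^\times$ which are squares in $F\otimes k_\infty$ and are congruent to $1$ modulo $\lfk^r$ for all $\lfk\in S'$. Their principal ideals define a finite generalized class group of $O_F$. By the Chebotarev density theorem, infinitely many of the ideals $\mathfrak L=\beta\mathfrak A$ are prime and of relative degree one over $A$.

For such $\beta$ put $\lambda=\beta\lambda^*$. Then $O_F\lambda=\mathfrak L\Lambda$, so $\lambda\in\Lambda$. By Lemma~\ref{lem:lattice}, $\lambda^2$ generates the prime $N_{F/k}\mathfrak L$. Since $\lambda^2=N_{F/k}(\beta)\lambda^{*2}$, conditions (ii)--(iv) are preserved. Finally $\lambda-\lambda_r\in\pfk^r\Lambda$ lifts to $\phi$ modulo $\pfk^{r+1}$ by Lemma~\ref{lem:depth}. Hence $\nu_\phi(\lambda)=r$.
\end{proof}

\section{Hilbert symbols of CM values}\label{sec:symbols}

Let $\lambda$ be admissible, and put $D=\lambda^2$ and $K=k(\sqrt D)$. Since $K$ embeds in $B$, it is imaginary and $\pfk$ is inert in it. Moreover $O_K=A[\sqrt D]$, the only ramified prime of $A$ is $\dfk$, and $O_K^\times=\FF_q^\times$.

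Let $Z\subset X(\bar k)$ be the finite set of points represented by modules $\psi$ with $\End(\psi)=O_K$. Let $\Zcal$ be the set of pairs $(\psi,C)$ with $\psi$ as above and $C\cong A/\nfk$, taken up to central quasi-isogeny. Here we view $C$ as a choice of neighbour of $[T_\lfk\psi]$ for each $\lfk\mid\nfk$.

A central self-quasi-isogeny $\alpha\in K^\times$ generates an ideal coming from $A$. Then $\alpha/\bar\alpha=\pm1$, and the valuation at $\dfk$ excludes $-1$. So $\alpha\in k^\times$, and the fibre of $\Zcal\to Z$ above $\psi$ is the set of all $C$.

If $\deg\dfk$ is large, no zero or pole of $g$ has CM by $K$. We assume this, and define
$$N=\prod_{(\psi,C)\in\Zcal}g(\psi/C)=\prod_{z\in Z}g_\nfk(z)\ \in\ k^\times .$$

If $v$ splits in $K$, then $(N,D)_v=1$. This applies in particular to $v\in S\setminus\{\pfk\}$.

If $v$ does not split, decompose $\Zcal$ into $G_v$-orbits. The factor of $N$ coming from an orbit is a norm from the field of definition of one of its points. If no reflection at $v$ fixes that point, the field contains $K$, because the Weil group is dense in $G_v$. The factor is then a norm from $K\otimes k_v$. Thus \emph{only pairs fixed by a reflection at $v$ can contribute to $(N,D)_v$}.

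Suppose $v\nmid\nfk$ and that $(\psi,C)$ is fixed by a reflection at $v$. Lemma~\ref{lem:refl} gives an element $b\in B_v^\times$, anticommuting with $\sqrt D$, such that
\begin{equation}\label{eq:b}
\ord_\lfk b^2\text{ is even for }\lfk\ne v,\qquad b^2\in k_\lfk^{\times2}\text{ for }\lfk\mid\nfk .
\end{equation}

\subsection{The primes other than $\pfk$}

\begin{lem}\label{lem:good}
For $\lfk\notin S\cup\{\dfk\}$ we have $(N,D)_\lfk=1$.
\end{lem}

\begin{proof}
We may assume that $\lfk$ is inert in $K$. If the symbol is $-1$, then $\ord_\lfk N$ is odd. So some pair $(\psi,C)$ has a field of definition $L'/k_\lfk$ of odd residue degree in which $g(\psi/C)$ has odd valuation.

By (F2), the point $y$ represented by $\psi/C$ is integral, with supersingular reduction $\bar y$. The point $\bar y$ is defined over an extension of $\FF_\lfk$ of odd degree and also over the quadratic extension. Hence $\bar y\in\Xcal(\FF_\lfk)$. By (S2) it is the reduction of a point $w$ of $W$, and by (S1) this $w$ is fixed by $G_\lfk$.

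Write $w=x/C'$ with $x\in\xi(\bar k)$ and $C'\cong A/\qfk$ or $A/\qfk'$. For $\rho\in G_\lfk$, the points $x$ and $\rho x$ are isogenous and have distance zero at every prime other than $\qfk$ and $\qfk'$. These two primes are not in $S_0$, so $\rho x=x$. Thus $x\in X(k_\lfk)$, and its reduction is supersingular. By (S1) we get $\lfk\in\Sigma(\xi)\subset S$, a contradiction.
\end{proof}

\begin{lem}\label{lem:ram}
We have $(N,D)_\dfk=1$.
\end{lem}

\begin{proof}
Suppose that a pair is fixed by a reflection at $\dfk$, and take $b$ as in \eqref{eq:b}. One of $b^2$ and $(b\sqrt D)^2=-Db^2$ has even valuation at $\dfk$; call it $a$. Then $a$ has even valuation at every prime of $A$. By (iii) it is a square at the primes dividing $\nfk$.

Since $\ord_\pfk\pi^2$ is odd, \eqref{eq:types} shows that $a\in k^{\times2}$. But $a$ is the square of a non-central element of the division algebra $B_\dfk$, which is impossible. So no pair contributes.
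\end{proof}

\subsection{The place $\infty$}

\begin{lem}\label{lem:infty}
There is a sign $\epsilon$, independent of $\lambda$, such that $(N,D)_\infty=\epsilon$ whenever $\deg\dfk$ is large.
\end{lem}

\begin{proof}
Suppose that $(\psi,C)$ is fixed by a reflection at $\infty$. By \eqref{eq:b} and \eqref{eq:types}, we may scale $b$ so that $b^2=1$. Since $b$ fixes all the vertices of $\psi$, it then preserves the lattice $Y$.

The map $b$ is a $K$-antilinear involution of $kY$. Dividing $Y$ by a non-zero vector fixed by $b$, we obtain a fractional ideal of $O_K$ which is stable under conjugation. Such an ideal is $\afk O_K$ or $\afk\sqrt D\,O_K$, for a fractional ideal $\afk$ of $A$. Hence $\psi$ represents the point $x_{\sqrt D}$ attached to $O_K=A+A\sqrt D$. This point is fixed by $G_\infty$, and so
$$(N,D)_\infty=\big(g_\nfk(x_{\sqrt D}),D\big)_\infty .$$

The distance from $\sqrt D$ to $k_\infty$ is $|D|_\infty^{1/2}$, which tends to infinity with $\deg\dfk$. Therefore $g_\nfk(x_{\sqrt D})$ tends to the value $c_\infty\neq0$ of $g_\nfk$ at a fixed cusp. Since $k_\infty$ is closed in $\CC_\infty$, we have $c_\infty\in k_\infty^\times$. For large $\deg\dfk$, the quotient $g_\nfk(x_{\sqrt D})/c_\infty$ is a square in $k_\infty$. By (iv) we may take $\epsilon=(c_\infty,\delta)_\infty$.
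\end{proof}

\subsection{The prime $\pfk$}

\begin{lem}\label{lem:p}
We have $(N,D)_\pfk=(-1)^{\ord_\pfk g_\nfk(z_\lambda)}$.
\end{lem}

\begin{proof}
The point $z_\lambda$ lies in $Z$ and is rational over $k_\pfk$, and $\pfk$ is inert in $K$. So it suffices to show that every pair $(\psi,C)$ fixed by a reflection at $\pfk$ lies above $z_\lambda$.

Take $b$ as in \eqref{eq:b}. Since $B_\pfk$ is a division algebra, $b^2$ is not a square in $k$. By \eqref{eq:types} we may scale $b$ so that $b^2=\pi^2$. The pairs $(b,\sqrt D)$ and $(\pi,\lambda)$ now satisfy the same relations. By (F1) and the Skolem--Noether theorem, there is a quasi-isogeny $\iota:\bar\psi\to\bar\phi$ with
$$\iota b\iota^{-1}=\pm\pi,\qquad\iota\sqrt D\,\iota^{-1}=\pm\lambda .$$
These relations persist if we compose $\iota$ with $\pi$ or $\lambda$.

After composing with a power of $\pi$, we may assume that $\iota$ has height zero on the formal modules. Their endomorphism rings are valuation rings, so $\iota$ is then prime to $\pfk$. For $\lfk\ne\pfk$, compare the lattices $T_\lfk\bar\phi$ and $\iota T_\lfk\bar\psi$. Both are stable under $\lambda$, and both of their vertices are fixed by $\pi$.

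At $\lfk=\dfk$, both are free of rank one over the valuation ring $O_\dfk[\lambda]$, whose uniformizer is $\lambda$. Composing $\iota$ with a power of $\lambda$, which is a unit at $\pfk$, makes them equal.

At $\lfk\neq\pfk,\dfk$, scale $\pi$ to an element $\pi'$ whose square is a unit. Both lattices are stable under $O_\lfk[\pi',\lambda]$. This order has unit discriminant, so it is maximal, and the two lattices are homothetic.

Hence $\iota$ is central, and $\iota_*\psi$ represents the same point of $X$ as $\psi$. It is a deformation of $\bar\phi$ to which $\lambda$ lifts, so it is a base change of $\psi_\lambda$.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thm:main}
For every non-CM closed point $\xi$ of $X$, the set $\Sigma(\xi)$ is empty or infinite.
\end{thm}

\begin{proof}
Suppose that it is finite and non-empty. The product formula $\prod_v(N,D)_v=1$ and Lemmas~\ref{lem:good}--\ref{lem:p} give
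$$(-1)^{\ord_\pfk g_\nfk(z_\lambda)}=\epsilon$$
for all admissible $\lambda$ with $\deg\dfk$ large. By Lemmas~\ref{lem:parity} and~\ref{lem:admissible}, it follows that $(-1)^{r+c_\pfk}=\epsilon$ for every large integer $r$. This is impossible.
\end{proof}

\begin{cor}\label{cor:main}
Let $\phi$ be a rank $2$ Drinfeld $A$-module over a finite extension $L/k$, with good supersingular reduction at a place $w\mid\pfk$ such that $L_w=k_\pfk$. Then $\phi$ has infinitely many supersingular places.
\end{cor}

\begin{proof}
If $\phi$ is CM, this follows from (F2). Otherwise let $\xi$ be the image of $\phi$ in $X$. Then $\pfk\in\Sigma(\xi)$, so $\Sigma(\xi)$ is infinite. Above each of its primes there is a place of $L$ at which $\phi$ has potentially supersingular reduction. At all but finitely many of these places the reduction is good.
\end{proof}

\section{A density theorem}\label{sec:density}

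Let $L/k$ be finite and separable, and let $O_L$ be the integral closure of $A$ in $L$. We measure density in $O_L$ by means of the finite groups
$$\{t\in O_L:|t|_w\le H\text{ for all }w\mid\infty\},\qquad H\to\infty .$$
By the Riemann--Roch theorem, these groups eventually surject onto any given finite quotient ring of $O_L$.

\begin{thm}\label{thm:density}
Assume that $L=k$ or that $\deg\infty$ is odd. Let $h\in k(X)$ be a function with $dh\ne0$ in $\Omega_{k(X)/k}$. For all $t\in O_L$ outside a set of density zero, the fibre $h^{-1}(t)$ contains a Drinfeld module with infinitely many supersingular places.
\end{thm}

When $A=\FF_q[T]$ and $h=j$, each fibre is a single point, and we obtain Theorem~\ref{thm:C}.

\begin{proof}
Choose a dense open set $\Ucal\subset\Xcal$ on which $h$ is an \'etale map to $\mathbb A^1_A$, and over which $M(\mfk)\to\Xcal$ is finite \'etale. For almost all $\pfk$, the number of points of $\Xcal(\overline\FF_\pfk)$ outside $\Ucal$ is bounded independently of $\pfk$.

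Let $\mathcal P$ be the set of primes which split completely in $L$ and have a generator $\varpi$ that is not a square in $k_\infty$. This set has positive Dirichlet density. For $L=k$ this follows from class field theory. If $\deg\infty$ is odd, a non-square in $\FF_q$ remains a non-square in $k_\infty$, so $\mathcal P$ contains every principal prime which splits completely in $L$.

For $\pfk\in\mathcal P$ put $F=k(\sqrt\varpi)$. The prime $(\sqrt\varpi)$ of $O_F$ is principal, so it splits completely in $H_F$. By (F2) there are $\#\Pic(O_F)$ isomorphism classes of rank one $O_F$-modules over $\overline\FF_\pfk$, each fixed by the $q_\pfk$-Frobenius. As $A$-modules they are supersingular of rank $2$.

An $O_F$-structure on a supersingular module is a square root of $\varpi$ in its endomorphism ring. Any two such roots generate the same two-sided ideal, so they differ by a unit, and there are at most $q^2-1$ units. Thus $\Xcal(\FF_\pfk)$ has at least
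$$\frac{\#\Pic(O_F)}{(q^2-1)\,\#\Pic(A)}$$
supersingular points. Class numbers of function fields over $\FF_q$ tend to infinity with the genus (cf.\ \cite{LM}). So for almost all $\pfk\in\mathcal P$ there is a supersingular point $\bar y_\pfk\in\Ucal(\FF_\pfk)$.

Choose a prime $\mathfrak P$ of $O_L$ above such a $\pfk$, and suppose that $t\equiv h(\bar y_\pfk)\pmod{\mathfrak P}$. By Hensel's lemma, $\bar y_\pfk$ lifts to $y\in\Ucal(O_\pfk)$ with $h(y)=t$. The point $y$ is algebraic over $k$ and lifts to $M(\mfk)(\breve O_\pfk)$. So the closed point $\xi$ below it has $\pfk\in\Sigma(\xi)$. By Theorem~\ref{thm:main}, or by (F2) in the CM case, it has infinitely many supersingular places.

An exceptional $t$ therefore avoids one residue class modulo each of these primes $\mathfrak P$. Since $\prod_{\pfk\in\mathcal P}(1-q_\pfk^{-1})=0$, the exceptional set has density zero.
\end{proof}

\begin{rem}\label{rem:sharp}
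There are only finitely many CM points of bounded degree, because class numbers of imaginary quadratic orders tend to infinity. So the proof above gives, for every $A$, non-CM points $\xi$ with $\Sigma(\xi)$ infinite.

The empty case also occurs for every $A$, through the obstruction used by Poonen \cite{Poo}. Let $h$ be a non-constant function generating the function field of $M(\mfk)_k$ over $k(X)$. For almost all $t\in k$, a closed point $\eta$ with $h(\eta)=t$ is non-CM and has the same residue field as its image $\xi\in X$. Suppose that $\pfk\in\Sigma(\xi)$, and choose $\lfk\mid\mfk$ with $\lfk\neq\pfk$. Then $\eta$ gives a module over $k_\pfk$ with rational $\lfk$-torsion, so Frobenius on its Tate module has trace $2$ modulo $\lfk$. By Lemma~\ref{lem:lattice} this trace is zero, a contradiction. Hence $\Sigma(\xi)$ is empty.
\end{rem}

\end{document}
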